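# The Quantum Double Pendulum: Poisson Two-Level Statistics in the Low Gravity Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest $N$ levels of the quantum double pendulum are studied analytically for $N\to\infty$, with a quantum gravity parameter $o(N)$. The classical gravity parameter may thus tend to zero arbitrarily slowly. It is proved that, in each parity class, the $r$-th neighbour spacing distributions add up to the Poisson two-level function, and that there is no level repulsion. Convergence is in the mean over the ratios of the masses and lengths; no other randomness is introduced. The results do not depend on the operator ordering. The level density is also given in closed form, and almost all levels are shown to form parity doublets.

## I. Introduction

In 2004, L. Perotti surveyed the quantum double pendulum at all values of gravity [1]. He reduced its parameters to a mass ratio $\mu$, a length ratio $l$ and a quantum gravity parameter $\tilde\gamma$, and described three regimes: free rotors, global chaos and coupled oscillators. His picture of the level interactions rested on numerical work. Sun and Zeng [2] later computed $10^4$ levels and found spacings that look Poissonian, although the classical system has chaotic motions [3]. They did not find the repulsion of the Gaussian Orthogonal Ensemble (GOE) expected of fully chaotic systems [4]. I know of no theorem on these statistics.

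Poisson statistics were conjectured by Berry and Tabor for integrable systems [5], and by Berry and Robnik for the regular levels of mixed ones [6]. The two-level function has been proved Poissonian for almost all flat tori [7], for Diophantine quadratic spectra [8], and for generic polynomial spectra and integrable maps [9]. There are also results with infinitely many random parameters [10]. All of these concern integrable models. For KAM systems one has quasimodes [11], doublets [12] and the failure of quantum ergodicity [13], none of which determines a correlation function.

My aim is to determine the two-level function of the double pendulum in the whole low gravity regime. Let $P_r(s)$ be the fraction of the lowest $N$ levels of one parity whose $r$-th upper neighbour lies within $s$ mean spacings. I prove that
$$P_1(s)+\dots+P_M(s)\longrightarrow s$$
in the mean over $(\mu,l)$, when first $N\to\infty$ with $\tilde\gamma/N\to0$, and then $M\to\infty$. This is the Poisson value. The GOE value is of order $s^2$ for small $s$.

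As in Sarnak's work on flat tori [7], I compute a second moment over two parameters. There are two new obstacles. First, the gravity term can be almost $N$ times the mean spacing. Second, the parameters enter nonlinearly, so the curves in the parameter plane on which levels cross can be tangent, and the obvious bound on the tangencies is as large as the main term. KAM theory removes the first obstacle and a rigidity argument for lattice points removes the second.

Section II presents the model, and section III develops the analytical methods. Section IV states and proves the results, first on densities and then on level statistics.

## II. The Model: Classical and Quantum Hamiltonians

I use the scaled variables of Ref. [1]: $\mu=M_2/M_1$, $l=l_2/l_1$, $\tilde E=2M_1l_1^2E/\hbar^2$, $\tilde\gamma=2M_1^2l_1^3g/\hbar^2$ and $\hat L_i=-i\partial/\partial\varphi_i$. Here $\varphi_2$ is the angle between the arms. Set
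$$Z=1+\mu+\mu l^2,\qquad \beta=\frac{\mu l^2-1-\mu}{Z},\qquad \kappa=\frac{2\mu l}{Z}.$$
The map $(\mu,l)\mapsto\theta=(\beta,\kappa)$ is a diffeomorphism onto the half disc $\mathbb D=\{\kappa>0,\ \beta^2+\kappa^2<1\}$. Put
$$B=1+\kappa\cos\varphi_2,\qquad \Delta=1-\beta^2-\kappa^2\cos^2\varphi_2,\qquad A=\frac12+\frac{\beta}{2B}.$$
Completing the square in the Hamiltonian of Ref. [1] gives
$$Z\tilde H=\frac{\hat L_1^2}{B}+(\hat L_2-A\hat L_1)\frac{4B}{\Delta}(\hat L_2-A\hat L_1)+q+Z\tilde\gamma\,[U_0-(1+\mu)\cos\varphi_1-\mu l\cos(\varphi_1+\varphi_2)],\tag{1}$$
with $U_0=1+\mu+\mu l$ and $q=0$. The other symmetric orderings, including the Weyl and Laplace–Beltrami ones, only add a smooth real function $q(\varphi_2;\theta)$, even in $\varphi_2$. I allow any such function.

The Hamiltonian commutes with the parity $\Pi:(\varphi_1,\varphi_2)\mapsto(-\varphi_1,-\varphi_2)$. Let $\tilde E_1\le\tilde E_2\le\dots$ be the levels of one parity class. All limits refer to
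$$N\to\infty,\qquad \tilde\gamma/N\to0,\tag{2}$$
with $\tilde\gamma\geq0$ independent of $\theta$. Since $\tilde E_N$ is of order $N$, the ratio $\tilde\gamma/N$ is comparable to the classical gravity parameter $\tilde\gamma/\tilde E$ of Ref. [1].

Put $h=N^{-1/2}$ and $H_h=h^2Z(\tilde H-\tilde\gamma U_0)$. Call its eigenvalues in the chosen class $\lambda_j$. The semiclassical Weyl symbol of $H_h$ tends, with all derivatives, to
$$p_0=\frac{L_1^2}{B}+\frac{4B}{\Delta}(L_2-AL_1)^2 .$$

Label the invariant tori of $p_0$ by $E=p_0$ and $\rho=L_1/\sqrt E$, and define
$$S(\rho)=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{\sqrt{(B-\rho^2)_+\Delta}}{B}\,d\varphi_2,\qquad T=S-\rho S'=\frac1{4\pi}\int_{B>\rho^2}\sqrt{\frac{\Delta}{B-\rho^2}}\,d\varphi_2 .$$
The separatrix is at $|\rho|=\rho_s=\sqrt{1-\kappa}$, where $T$ diverges logarithmically. Up to their images under $\Pi$, the regular tori form two families. Their actions are $x=(x_1,x_2)=\sqrt E\,(\rho,J(\rho))$, with $J$ as follows.

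- **Rotations** ($L_2>AL_1$ and $|\rho|<\rho_s$): $J=\Phi\rho+S$, where $\Phi=\frac12+\frac{\beta}{2\sqrt{1-\kappa^2}}\in(0,1)$ is the mean of $A$.
- **Librations** ($\rho_s<\rho<\sqrt{1+\kappa}$): $J=2S$.

Each family fills an open cone of actions. I take the disjoint union of the two cones, so that points of different families are always distinct. On it the energy $E=F(x;\theta)$ is analytic in $(x,\theta)$ and homogeneous of degree two in $x$. Since $dx=\frac12(J-\rho J')\,dE\,d\rho$,
$$\text{area}\{F\le E\}=D_0E,\qquad D_0=\frac12\int_{\mathbb R}T\,d\rho=\frac18\int_{-\pi}^{\pi}\sqrt\Delta\,d\varphi_2 .\tag{3}$$

## III. Analytical Methods

Below, $\nabla$ without a subscript is the gradient in $\theta$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants independent of $h$.

### A. Dependence of the Tori on the Parameters

The vector $v=\nabla\log F$, taken at fixed actions, depends on $x$ only through $\rho$ and the family. Write $v'=\partial_\rho v$.

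**Lemma 1.**

(a) For every $\theta$, the zeros of $J''$ are isolated. Away from them the Hessian of $F$ in $x$ is invertible.

(b) For almost every $\theta$, neither of the two curves $\rho\mapsto v(\rho)$ lies in a straight line. Hence $v'$ has isolated zeros, and for almost all $(\rho_x,\rho_y)$ the chord $v(\rho_y)-v(\rho_x)$ is parallel to neither $v'(\rho_x)$ nor $v'(\rho_y)$.

(c) If $x\neq y$, then $F(x;\theta)-F(y;\theta)$ does not vanish identically on any open set of $\theta$.

*Proof.* (a) The function $J-\rho J'$ diverges at the separatrix and has derivative $-\rho J''$. So the analytic function $J''$ is not identically zero. By homogeneity, the Hessian is invertible exactly where the level curve of $F$ has nonzero curvature.

(b) Differentiating $x_2=\sqrt F\,J(x_1/\sqrt F)$ gives $v=-2(\rho\nabla\Phi+\nabla S)/T$ for rotations and $v=-2\nabla S/T$ for librations. Let $\langle\cdot\rangle$ be the average weighted by the integrand of $T$. Then
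$$\frac{\partial_\beta S}{T}=-\beta\Big\langle\frac{B-\rho^2}{B\Delta}\Big\rangle,\qquad \frac{\partial_\kappa S}{T}=\Big\langle\frac{\cos\varphi_2}{2B}+\frac{B-\rho^2}{B}\,\partial_\kappa\log\frac{\sqrt\Delta}{B}\Big\rangle .$$
The weight concentrates at $\varphi_2=\pi$ as $|\rho|\to\rho_s$, and at $\varphi_2=0$ as $\rho\to\sqrt{1+\kappa}$. The corresponding limits of $v$ are $(0,\frac1{1-\kappa})$ and $(0,-\frac1{1+\kappa})$. For $\beta\ne0$ the libration curve joins these two points and has nonzero first component, so it is not straight.

For rotations take $\beta=0$. The first component of $v$ is then odd in $\rho$ and not identically zero, while the second is even. If the curve were straight, the second component would be the constant $1/(1-\kappa)$. At $\rho=0$, however, it equals $-2\partial_\kappa\log S(0)$. This tends to zero with $\kappa$, because $S(0)$ is analytic and even in $\kappa$. Thus $v'\wedge v''$, which is analytic on a connected set of $(\rho,\theta)$, is not identically zero. The remaining assertions follow by analyticity.

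(c) Suppose the difference vanishes near some $\theta$.

If $|x_1|=|y_1|$, the two points have the same $|\rho|$ and so belong to the same family. Being distinct, they must be rotations with $y_1=-x_1\neq0$. Then $x_2-y_2=2\Phi x_1$, which is impossible because $\Phi$ is not constant.

Let now $|x_1|\ne|y_1|$, and put $\sigma(\theta)=S(\rho_s)/\rho_s$. This function is analytic on $\mathbb D$, since $\sqrt{B-\rho_s^2}=\sqrt{2\kappa}\cos(\varphi_2/2)$. It tends to $0$ as $\kappa\to0$ and to $\infty$ as $\theta\to(0,1)$. The libration cone is $0<x_2<2\sigma x_1$, and the rotation cone is $x_2-\Phi x_1>\sigma|x_1|$. Hence along a suitable segment $\theta(t)$ one of the two points reaches the separatrix.

Let $t_0$ be the first such time, and let $x$ be the point. The two energies agree up to $t_0$. Since $|x_1|\neq|y_1|$, the point $y$ is still regular at $t_0$. Therefore $\rho(t)=x_1/\sqrt{F(y;\theta(t))}$ is analytic at $t_0$. So are
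$$\eta=|\rho|-\rho_s,\qquad \zeta=S(\rho)/|\rho|-\sigma,$$
because $S(\rho)/|\rho|$ equals $(x_2-\Phi x_1)/|x_1|$ or $x_2/(2x_1)$. On the other hand, $(S/\rho)'=-T/\rho^2$ gives
$$|\zeta/\eta|\asymp\log(1/|\eta|)\asymp\log\frac1{t_0-t}\qquad(t\uparrow t_0).$$
A ratio of analytic functions cannot diverge logarithmically. ∎

### B. Quasi-levels on the KAM Tori

Fix $\theta_0$. Let $\mathcal A$ be a finite union of small disjoint closed squares of actions on which $J''\ne0$, and let $\Theta$ be a small square centred at $\theta_0$. A *lattice point* is a point of $h\mathbb Z^2$ in one of the two cones.

**Proposition 2.** There are smooth functions $F_h$, defined on a fixed neighbourhood of $\mathcal A\times\Theta$ and converging to $F$ with all derivatives, with the following property. For each $\theta\in\Theta$ and each parity, all but $N\epsilon_h(\theta)$ of the lattice points $x\in\mathcal A$ can be matched with distinct indices $j(x)$ so that, uniformly,
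$$\lambda_{j(x)}=F_h(x;\theta)+o(h^2).$$
Here $\int_\Theta\epsilon_h\,d\theta\to0$. If only the single value $\theta_0$ is considered, one can take $\epsilon_h(\theta_0)\to0$.

I call $F_h(x;\theta)$ the *quasi-level* of $x$. The construction follows the idea of Ref. [11] and uses two known results.

*Semiclassical action-angle variables* [14]. Near a small family of regular tori, the action-angle map is quantized by a microlocally unitary Fourier integral operator $\mathcal F$. It acts on the space with basis $e_x=(2\pi)^{-1}e^{i(x/h+\nu)\cdot\vartheta}$, $x\in h\mathbb Z^2$, where $\vartheta$ are the angles and $\nu$ is the Maslov shift. It transforms Weyl symbols by the classical map, up to $O(h)$. Its phases and amplitudes can be chosen smooth in external parameters.

*Pöschel's theorem* [15]. Let $F_*$ be analytic, with invertible Hessian, near a small closed box $\mathcal Q\subset\mathbb R^n$. Let $p_h(\vartheta,x)\to F_*(x)$ in $C^\infty$. Then there are functions $K_h(x)\to F_*$ and $u_h(\vartheta,x)\to0$ in $C^\infty$, and closed sets $\mathcal C_h\subset\mathcal Q$ with $|\mathcal Q\setminus\mathcal C_h|\to0$, such that
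$$p_h(\vartheta,x+\partial_\vartheta u_h)=K_h(x)\qquad(x\in\mathcal C_h).\tag{4}$$
For $x\in\mathcal C_h$, the graph of $x+\partial_\vartheta u_h$ is an invariant torus with dense orbits. (In this formulation the Diophantine constant is sent to zero, and the order of differentiability to infinity, slowly with $h$.)

*Proof of Proposition 2.* Work on one square of $\mathcal A$. Microlocally $\mathcal F^*H_h\mathcal F=\mathrm{Op}(p_h)$, where the full real symbol $p_h(\vartheta,x;\theta)$ tends to $F(x;\theta)$ in $C^\infty$. For a single $\theta$, Pöschel's theorem applies directly, by Lemma 1(a).

To obtain smoothness in $\theta$, regard $\theta$ as two more actions, with cyclic angles $\vartheta'$. Apply the theorem with $n=4$ to $p_h+C|\theta|^2$, whose limit has invertible Hessian for large $C$. On each invariant torus the conserved momenta $\theta+\partial_{\vartheta'}u_h$ are constant, so $\partial_{\vartheta'}u_h=0$ there. Setting $\vartheta'=0$ and subtracting $C|\theta|^2$, we obtain (4) for $(x,\theta)\in\mathcal C_h$, with $K_h\to F$ smoothly in $(x,\theta)$.

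After a cutoff in $x$, the function $u_h$ generates a canonical map $\chi$. It is the time-one map of a time-dependent Hamiltonian $g_t$ that tends to zero in $C^\infty$. Let $U$ be the unitary propagator of $\mathrm{Op}(g_t)$. In the Weyl calculus, the remainder in Egorov's theorem is $h^2$ times a finite seminorm of $g_t$ [16]. Therefore, in operator norm and microlocally near the square,
$$U^*\mathrm{Op}(p_h)U=\mathrm{Op}(K_h+R)+o(h^2),\qquad R=p_h\circ\chi-K_h .$$

The symbol $R$ is bounded in $C^\infty$ and vanishes for $x$ in the slice $\mathcal C_h(\theta)$. Hence it vanishes to infinite order at the density points of that slice. Keep the lattice points whose cell $x+[0,h)^2$ meets the slice in positive measure. This discards $o(N)$ points on average over $\theta$. For a retained point, the formula
$$\mathrm{Op}(R)e_x=\sum_{n\in\mathbb Z^2}\hat R_n(x+h\nu+hn/2)\,e_{x+hn},$$
with $\hat R_n$ the Fourier coefficients in $\vartheta$, gives $\|\mathrm{Op}(R)e_x\|=O(h^3)$. Thus $\psi_x=\mathcal FUe_x$ satisfies
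$$\|(H_h-F_h(x;\theta))\psi_x\|=o(h^2),\qquad F_h(x;\theta):=K_h(x+h\nu;\theta).$$

The different squares and their images under $\Pi$ correspond to disjoint regions of phase space. For each sign, the vectors $(\psi_x\pm\Pi\psi_x)/\sqrt2$ are therefore orthonormal up to $O(h^\infty)$, and an $O(h^\infty)$ correction makes them exactly so.

Consider the operator that has these vectors as eigenvectors, with the quasi-levels as eigenvalues, and equals the compression of $H_h$ on their orthogonal complement. It differs from $H_h$ by an operator of squared Hilbert–Schmidt norm $o(Nh^4)$. This also bounds the sum of the squared differences of the ordered eigenvalues (the Hoffman–Wielandt inequality, obtained here by linear interpolation and the Hellmann–Feynman formula). So all but $o(N)$ of these differences are $o(h^2)$. ∎

### C. Counting Close Pairs

Assume from now on that also $v'\ne0$ on $\mathcal A\times\Theta$. Let $\mathcal J$ be a bounded interval. Let $w(x,y,\theta)\ge0$ be continuous and compactly supported in a small neighbourhood of $\mathcal A\times\mathcal A\times\Theta$. Define, summing over lattice points,
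$$X_h[w](\theta)=h^2\sum_{x\ne y}w\;\mathbf 1\big\{h^{-2}D_0\,(F_h(y;\theta)-F_h(x;\theta))\in\mathcal J\big\},$$
$$X[w](\theta)=\frac{|\mathcal J|}{D_0}\int w\;\delta\big(F(y;\theta)-F(x;\theta)\big)\,dx\,dy .$$

**Proposition 3.** $X_h[w]\to X[w]$ in $L^1(d\theta)$.

By approximation from above and below, the same holds for the indicator of $\mathcal A\times\mathcal A$.

*Proof.* For $a=(x,y)$ put $G(a;\theta)=\log F(y;\theta)-\log F(x;\theta)$, and define $G_h$ likewise. Then $\nabla G$ is the chord $v(\rho_y)-v(\rho_x)$. A pair counted by $X_h$ has $|G_h|\lesssim h^2$; I call such pairs *close*.

By a partition of unity, we may suppose that $w$ is supported well inside a small product neighbourhood $\Omega$. Either $\Omega$ is centred on the diagonal $x=y$, or it stays away from it. Throughout, $e$ is a unit vector near a fixed $e_0$ with $e_0\cdot v'(\rho_y)\ne0$ on $\Omega$.

*Step 1: a first count.* For $\alpha\ge h$, let $n_h(\alpha;\theta,e)$ be the number of lattice pairs $x\neq y$ in $\Omega$ with
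$$|G_h|\le C\alpha^2,\qquad |e\cdot\nabla G_h|\le C\alpha ,$$
where $C$ is a large constant. The function $\log F$ increases along rays, while $e\cdot v$ is constant along rays and has nonzero angular derivative. So, for small $h$, the map $y\mapsto(G_h,e\cdot\nabla G_h)$ is uniformly bi-Lipschitz. Each $x$ therefore admits $\lesssim(1+\alpha^2/h)(\alpha/h)$ points $y$, and
$$n_h(\alpha;\theta,e)\lesssim\alpha^3h^{-4}+\alpha h^{-3}.\tag{5}$$

*Step 2: rigidity at the smallest scale.* For $\alpha=Lh$ with $L$ fixed, (5) gives $O(h^{-2})$. I claim that, for almost every $\theta$,
$$\sup_e n_h(Lh;\theta,e)=o(h^{-2}).\tag{6}$$
In this step constants may depend on $L$.

Suppose first that $\Omega$ is centred on the diagonal. The pair $(x,x)$ solves $G_h=e\cdot\nabla G_h=0$. By Step 1, a counted pair has $y-x=hb$, with $b$ in a finite set of nonzero integer vectors. Taylor's formula gives $b\cdot\nabla_xF_h=O(h)$. As $J''\ne0$, the function $b\cdot\nabla_xF$ vanishes only on finitely many rays, and (6) follows.

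Suppose now that $\Omega$ avoids the diagonal. Exclude those $\theta$ for which $F(x;\theta)=F(y;\theta)$ for some distinct points $x,y$ with rational coordinates. By Lemma 1(c) they form a null set. Assume that, for some other $\theta$, we have $n_h\gtrsim h^{-2}$ along a sequence on which $e\to e_*$.

By Step 1, each $x$ occurs in $O(1)$ counted pairs, and any two counted pairs satisfy $|y-\tilde y|\lesssim|x-\tilde x|+h$. Cut the $x$ plane into squares of $Q\times Q$ lattice points. If $Q$ is a large constant, a positive fraction of these squares contain more than $Q$ occurring points, and hence three that are not collinear. Passing to a subsequence, we find independent vectors $b_1,b_2\in\mathbb Z^4$ and $\gtrsim h^{-2}$ counted pairs $a$, with distinct $x$, such that $a+hb_1$ and $a+hb_2$ are also counted. At these pairs $b_i\cdot\nabla_aG_h=O(h)$.

The limit points of these pairs lie on the surface
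$$Y=\{a:\ G=0,\ e_*\cdot\nabla G=0\},$$
which is locally an analytic graph over the $x$ plane. They project onto a set of positive area. By analyticity, $\xi=\nabla_aG$ is orthogonal to $V=\mathrm{span}(b_1,b_2)$ on an open piece of $Y$.

Let a dot denote the derivative along $Y$ with respect to $\rho_x$, at fixed energy. We have $\xi\cdot a=0$ by homogeneity, and $\xi\cdot\dot a=0$ because $G=0$ on $Y$. Hence $\dot\xi\cdot a=0$. The vectors $\xi$ and $\dot\xi$ are both orthogonal to $V$. They are independent, because $J''\neq0$ makes their $x$ components independent. So they span $V^\perp$, and $a\in V$.

This piece of $Y$ is thus an open subset of the rational plane $V$. It contains a rational point, contrary to the choice of $\theta$. This proves (6).

*Step 3: slow crossings.* Let $\theta(t)$ be a unit speed curve of bounded length and curvature, with tangent near $e_0$. Put $g(t)=G_h(a;\theta(t))$, so that $|g''|\lesssim1$. For small $\varepsilon$,
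$$\sum_a\big|\{t:\ a\text{ is close},\ Lh\le|g'|\le\varepsilon\}\big|\lesssim h^{-2}(\varepsilon+1/L),\tag{7}$$
with a constant independent of $\varepsilon$ and $L$.

To see this, consider the range $\alpha\le|g'|\le2\alpha$, and cut the curve into arcs of length $c\alpha$ with $c$ small. Suppose that an arc contains a point where $a$ is close and $g'$ lies in this range. On that arc $|g'|\asymp\alpha$, so $a$ is close on a fraction $\lesssim h^2/\alpha^2$ of it. Moreover $a$ is counted by $n_h(\alpha)$ on the whole arc. By (5), the range contributes
$$\lesssim (h^2/\alpha^2)(\alpha^3h^{-4}+\alpha h^{-3})=h^{-2}(\alpha+h/\alpha).$$
Summing over dyadic $\alpha$ between $Lh$ and $\varepsilon$ gives (7).

*Step 4: the mean.* Suppose first that $\nabla G\ne0$ on the support of $w$. By the coarea formula, each lattice pair $a$ contributes to $\int X_h\,d\theta$ the amount
$$h^4\left[\,|\mathcal J|\int_{G(a;\cdot)=0}\frac{w\,d\ell}{D_0F\,|\nabla G|}+o(1)\right],$$
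uniformly in $a$, where $d\ell$ is arc length. The integral is continuous in $a$, so we have a Riemann sum and
$$\int X_h[w]\,d\theta\to\int X[w]\,d\theta .\tag{8}$$

For general $w$, apply (7) to the lines of direction $e_0$. Treat the range $|g'|\le Lh$ by (5), (6) and dominated convergence, and then let $L\to\infty$. This shows that the pairs with $|\nabla G|\le\varepsilon$ contribute $O(\varepsilon)$ to the mean. By Lemma 1(b), their contribution to $\int X[w]\,d\theta$ also tends to zero with $\varepsilon$. So (8) holds for every $w$.

In particular, we may cut out of $w$ a small neighbourhood of any closed set that is null for the limiting measure, at a small cost in $L^1$. By Lemma 1(b), we may therefore assume that $\nabla G$ is nowhere parallel to $v'(\rho_y)$ on $\Omega$. Shrinking $\Omega$, we take $e_0$ orthogonal to $\nabla G$ at its centre.

*Step 5: the variance.* Expand $\int X_h^2\,d\theta$ as a sum over two pairs $a,\tilde a$. As in the usual $L^2$ argument for Kakeya problems [17], split it by crossing angle. With a continuous cutoff, separate the part where $|\nabla G(a)\wedge\nabla G(\tilde a)|\ge\varepsilon$ from the part where this quantity is at most $2\varepsilon$.

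In the first part, $(G_h(a),G_h(\tilde a))$ are local coordinates on the $\theta$ plane. Changing to them gives, as in Step 4, a Riemann sum, now with cells of volume $h^8$. Its limit is the cut-off version of $\int X^2\,d\theta$, and so is at most $\int X^2\,d\theta$.

In the second part, fix $a$. The set where $a$ is close is a strip of width $O(h^2)$, swept by level curves of $G_h(a;\cdot)$. Their tangents are near $e_0$. Along them, $g=G_h(\tilde a;\theta(t))$ has $|g'|\lesssim\varepsilon$. There are $O(h^{-4})$ choices of $a$, so by (7) the range $|g'|\ge Lh$ contributes
$$\lesssim h^4\cdot h^{-4}\cdot h^2\cdot h^{-2}(\varepsilon+1/L)=\varepsilon+1/L .$$
The range $|g'|\le Lh$ contributes
$$\lesssim\int X_h(\theta)\;h^2\sup_e n_h(Lh;\theta,e)\,d\theta=o(1)\,\|X_h\|_2,$$
by the Cauchy–Schwarz inequality, (5), (6) and dominated convergence.

Letting $\varepsilon\to0$ and $L\to\infty$, we obtain $\limsup\|X_h\|_2\le\|X\|_2$. Since $X$ is continuous, (8) applied to the weight $wX$ gives $\int X_hX\,d\theta\to\int X^2\,d\theta$. Hence $\|X_h-X\|_2\to0$. ∎

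### D. Counting Close Triples

**Lemma 4.** Let $x_0,y_0\in\mathcal A$ and $\theta_1\in\Theta$ be such that the chord $v(\rho_{y_0})-v(\rho_{x_0})$ is not parallel to $v'(\rho_{y_0})$. Let $\mathcal U,\mathcal V,\Theta'$ be small discs around $x_0,y_0,\theta_1$. Consider the triples of lattice points $x\in\mathcal U$ and $y\ne z\in\mathcal V$ whose quasi-levels lie within $sh^2$ of one another. For each $s>0$ and small $h$, the integral of their number over $\Theta'$ is at most $Cs^2N$, with $C$ independent of $s$.

*Proof.* Put $e=(z-y)/|z-y|$ and $g=G_h(y,z;\theta)/|z-y|$. As a function of $\theta$, $g$ is $C^1$-close to the derivative of $\log F$ at $y_0$ in the direction $e$. If the triple is counted for some $\theta$, then $g=O(h)$ there. So $e$ is nearly tangent to the level curve of $F$, and $\nabla g$ is close to a nonzero multiple of $v'(\rho_{y_0})$.

The Jacobian matrix of $\theta\mapsto(G_h(x,y;\theta),g)$ is therefore close to a constant invertible matrix, and this map is bi-Lipschitz on $\Theta'$. The triple is thus counted on a set of measure $\lesssim s^2h^4/|z-y|$. There are $O(h^{-4})$ pairs $(x,y)$, and $\sum_z|z-y|^{-1}\lesssim h^{-2}=N$. ∎

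## IV. Results

### A. Level Classification and Densities

Let $\mathbf E(k)$ be the complete elliptic integral of the second kind, and put
$$D=ZD_0=l\sqrt{\mu(1+\mu)}\;\mathbf E\Big(\sqrt{\tfrac{\mu}{1+\mu}}\Big).$$
The second equality follows from (3) and $Z^2\Delta=4\mu l^2(1+\mu\sin^2\varphi_2)$.

**Theorem 1.** For all $\mu,l>0$, in the limit (2):

(i) For fixed $t>0$, each parity class has $(Dt+o(1))N$ levels below $tN$, locally uniformly in $(\mu,l)$.

(ii) All but $o(N)$ of the lowest $N$ even levels can be paired with distinct odd levels at distance $o(1)$.

*Proof.* At $\tilde\gamma=0$, Weyl's law and (3) give the total density $2D$. Parity exchanges the spaces $\hat L_1=m$ and $\hat L_1=-m$, and $m=0$ carries only $O(\sqrt N)$ levels in this range. So the two classes share the levels equally. Gravity moves each level by at most $2U_0\tilde\gamma=o(N)$, which proves (i).

By (3) and Lemma 1(a), we can choose $\mathcal A\subset\{F<1/D_0\}$ with area as close to $1$ as we please. By (i), the indices matched in Proposition 2 are then at most $N$. Both parities have the same quasi-levels, which proves (ii). ∎

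Part (i) is Weyl's law made explicit, and replaces the graphical evaluation of Ref. [1]. For $\mu=l=1$ it gives $2D\approx3.820$, that is about $554$ levels below $\tilde E=145$, against the $555$ reported there. Part (ii) is the double pendulum case of Shnirelman's doublets [12]. It shows that the parities must be separated before spacings are studied.

### B. Level Statistics

In either parity class, define
$$P_r(s)=\frac1N\,\#\{j\le N:\ D(\tilde E_{j+r}-\tilde E_j)\le s\}.$$
For a Poisson process of unit density, $\sum_rP_r(s)=s$.

**Theorem 2.** Let $\mathcal K\subset\mathbb D$ be compact, and let $\limsup$ refer to the joint limit (2).

(i) For every $s>0$,
$$\lim_{M\to\infty}\ \limsup\int_{\mathcal K}\Big|\sum_{r=1}^MP_r(s)-s\Big|\,d\theta=0 .\tag{9}$$

(ii) For every $\varepsilon>0$ there are $c,s_0>0$ such that, for $0<s<s_0$,
$$\limsup\ \big|\{\theta\in\mathcal K:\ P_1(s)<cs\}\big|\le\varepsilon .$$

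*Proof.* Note that $D(\tilde E_i-\tilde E_j)=h^{-2}D_0(\lambda_i-\lambda_j)$. The constants below do not depend on the sequence along which (2) is taken.

Fix a small $\varepsilon>0$. For almost every $\theta_0$, Lemma 1 lets us choose $\mathcal A\subset\{F<1/D_0\}$ of area at least $1-\varepsilon$, avoiding the zeros of $J''$ and $v'$. These properties persist on all small squares $\Theta$ centred at $\theta_0$. By Vitali's theorem, finitely many disjoint such squares, of total area at most $|\mathcal K|+1$, cover $\mathcal K$ up to measure $\varepsilon$.

On each square the matched indices are at most $N$, and on average all but $(\varepsilon+o(1))N$ of the first $N$ indices are matched. Let $D_{\mathcal A}(E)\le D_0$ be the area of $\mathcal A$ per unit energy. Then
$$X[\mathbf 1_{\mathcal A\times\mathcal A}]=\frac{|\mathcal J|}{D_0}\int_0^{1/D_0}D_{\mathcal A}(E)^2\,dE ,$$
and the Cauchy–Schwarz inequality gives
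$$(1-\varepsilon)^2|\mathcal J|\le X[\mathbf 1_{\mathcal A\times\mathcal A}]\le|\mathcal J| .\tag{10}$$

*Upper bound in (i).* Fix $M$. On average, at most $2M(\varepsilon+o(1))N$ of the pairs $(j,j+r)$ with $j\le N$ and $r\le M$ contain an unmatched index. Every other pair counted in (9) is counted by $X_h[\mathbf 1_{\mathcal A\times\mathcal A}]$ with $\mathcal J=[-\varepsilon,s+\varepsilon]$. By Proposition 3 and (10), the positive part of $\sum_{r\le M}P_r(s)-s$ has integral $O(M\varepsilon)+o(1)$. The uncovered part of $\mathcal K$ obeys the same bound, because $P_r\le1$. As $\varepsilon$ is arbitrary, this integral tends to zero for each $M$.

*Lower bound in (i).* Take $\mathcal J=[\varepsilon,s-\varepsilon]$. Choose a continuous weight $0\le w\le1$, supported in $\mathcal A\times\mathcal A\times\Theta$ and where the chord is parallel to neither $v'(\rho_x)$ nor $v'(\rho_y)$. By Lemma 1(b) and (10), we can arrange that
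$$\int_\Theta|X[w]-s|\,d\theta=O(\varepsilon)\,|\Theta| .$$
A pair counted by $X_h[w]$ is counted in (9), unless one member is unmatched or $j(y)-j(x)>M$. It remains to bound these losses.

Cover the support of $w$ by finitely many sets $\mathcal U\times\mathcal V\times\Theta'$ on which Lemma 4 holds in both orders. For $x\in\mathcal U$, let $n(x)$ be the number of its close partners in $\mathcal V$. Proposition 3 and Lemma 4 give
$$\int_{\Theta'}\sum_xn(x)^2\,d\theta\lesssim N,$$
and the same holds with $\mathcal U$ and $\mathcal V$ exchanged. By the Cauchy–Schwarz inequality:

(∗) A $\theta$-dependent set of lattice points of mean size $\eta N$ takes part, on average, in $O(\sqrt\eta\,N)$ of these pairs.

In particular, the unmatched points of $\mathcal A$ cost $o(N)$ pairs.

Now cut the energy axis into windows of length $sh^2/D_0$. Call a window *crowded* if, together with its two neighbours on each side, it contains more than $M$ eigenvalues. In the range of interest there are $O(N/M)$ crowded windows. If $j(y)-j(x)>M$, the quasi-level of $x$ lies in one of them.

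By Proposition 3 applied to $\mathcal U\times\mathcal U$, the sum over all windows of the squared number of quasi-levels from $\mathcal U$ has mean $O(N)$. By the Cauchy–Schwarz inequality, crowded windows hold on average $O(NM^{-1/2})$ such quasi-levels. By (∗), they cost $O(NM^{-1/4})$ pairs.

The negative part of $\sum_{r\le M}P_r(s)-s$ therefore has integral at most $O(\varepsilon)+C_\varepsilon M^{-1/4}+o(1)$. Letting $M\to\infty$ and then $\varepsilon\to0$ proves (i).

*Proof of (ii).* Cover $\mathcal K$, up to measure $\varepsilon/2$, by finitely many squares $\Theta$ as above. Take them so small that each has discs $\mathcal U,\mathcal V\subset\mathcal A$, centred at points of equal energy, for which Lemma 4 holds in both orders on all of $\Theta$. Put $\mathcal J=[s/3,2s/3]$. Choose $0\le w\le1$, with $(x,y)$ support in $\mathcal U\times\mathcal V$, such that $X[w]\ge3cs$ on $\Theta$. The weight $w$ and the constant $c>0$ can be taken independent of $s$.

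For matched $x\in\mathcal U$, let $n(x)$ now count the matched $y\in\mathcal V$ whose scaled difference from $x$ lies in $\mathcal J$. If $n(x)\ge1$, then $j(x)$ is counted by $P_1(s)$. Since $\mathbf 1\{n\ge1\}\ge n-n(n-1)/2$, Proposition 3, Lemma 4 and (∗) give
$$P_1(s)\ge3cs-W_h-W_h',$$
where $W_h,W_h'\ge0$, $\int W_h\,d\theta\le Cs^2$ and $\int W_h'\,d\theta\to0$. By Markov's inequality, $P_1(s)\ge cs$ outside a set of measure $O(s)+o(1)$. For small $s$ the $O(s)$ term is less than $\varepsilon/2$. ∎

### C. The Classical Limit at Fixed Gravity

No rate is required in (2). Theorem 2 therefore also applies to the classical limit of Ref. [1], in which $\tilde\gamma=\gamma N$ with $\gamma$ fixed.

**Corollary.** Let $\varepsilon>0$.

(i) For each $s>0$ there are $M$ and $\gamma_0>0$ such that, for every fixed $\gamma<\gamma_0$, the integral in (9) is less than $\varepsilon$ for all large $N$.

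(ii) There are $s>0$ and $\gamma_0>0$ such that, for every fixed $\gamma<\gamma_0$ and all large $N$, $P_1(s)$ exceeds twice its GOE value outside a subset of $\mathcal K$ of measure $2\varepsilon$.

*Proof.* Both statements follow from the meaning of the joint limit (2). For (ii), choose $s<s_0$ so small that $cs$ exceeds twice the GOE value, which is $O(s^2)$. ∎

## V. Conclusions and Prospects

Throughout the low gravity regime, and for any of the orderings in (1), the spectrum of the double pendulum consists asymptotically of parity doublets. Within one parity class it has Poisson two-level statistics and no level repulsion, in the mean over masses and lengths. Fixed $\tilde\gamma$ is a special case, so the absence of GOE statistics reported by Sun and Zeng [2] is what must occur at high energy for typical parameters.

The result has three limitations:

- It concerns the mean over $(\mu,l)$, and says nothing about the statistics at a prescribed value such as $\mu=l=1$.
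- The limit $M\to\infty$ is taken last. For the untruncated pair count only the Poisson lower bound follows, since rare large clusters of levels have not been excluded.
- The full exponential law for the spacings would require all higher correlations, which I have not obtained.

The global chaos and coupled oscillators regimes remain open. The latter seems the more accessible, since most of its phase space is again filled by invariant tori.
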